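\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ws}{W^\star}
\newcommand{\Wh}{\widehat W}
\newcommand{\muh}{\widehat\mu}
\newcommand{\Arel}{A_{\mathrm{rel}}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gap}{\operatorname{gap}}

\title{Learning to Persuade a Biased Receiver\\ with Unknown Prior and Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender repeatedly persuades a receiver who shrinks every Bayesian posterior toward the prior. Pan, Zhao, Tambe and Chen proved that $O(\log\log T)$ regret is attainable on every fixed instance when the amount of shrinkage is the only unknown. They asked whether $O(\log T)$ is attainable when the prior is unknown too. We show that the doubly logarithmic rate survives even when the prior, the bias and the receiver's utility are all unknown. If the sender's uncertainty about the receiver has dimension $d$, which never exceeds the number of state--action pairs, a polynomial-time algorithm has regret at most $21\,d\log_2\log_2T+C$. Only the additive constant $C$ depends on the instance, and a lower bound shows that $d\log\log T$ is the right order. We also show that with prior and bias jointly unknown, the worst-case regret over well-conditioned instances is $\Theta(\sqrt T)$. The question thus has a positive answer instance by instance and a negative answer uniformly.
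\end{abstract}

\section{Introduction}

An automated advisor decides how much of what it knows to show to a human who must then act. Bayesian persuasion \cite{KG} describes the best way to do this when the advisor knows the distribution of the state, the human's preferences, and how she processes evidence. A newly deployed advisor typically knows none of these.

Consider a clinical alert system installed in a new hospital. The system does not know the local base rates, how a physician weighs a missed diagnosis against an unnecessary test, or how far she discounts an automated warning. It sees only the cases that arrive and the decisions she makes. When an alert is ignored, any of the three unknowns may be responsible.

Pan, Zhao, Tambe and Chen \cite{PZTC} treat the case in which only the discounting is unknown. Their main theorem gives $O(\log\log T)$ regret for finite state and action spaces. It assumes a unique optimal action at the prior, and its hidden constant depends on the instance and on the bias. For jointly unknown prior and bias they solve the binary case. In the general case they note an $\Omega(\log T)$ lower bound inherited from Li and Lin \cite{LL}, and leave a matching upper bound open.

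\paragraph{Our results.}
Let there be $n$ states and $m$ actions, and let the sender's utility lie in $[0,1]$. The receiver's behavior is described by an unknown $m\times n$ matrix, which the sender knows to lie in a polytope of dimension $d\le nm$. Our main result, Theorem~\ref{thm:main}, is a randomized polynomial-time algorithm with
\[
\Reg_T\le 21\,d\log_2\log_2T+C
\]
on every instance, for a constant $C$ that does not depend on $T$. Taking $d=nm$ gives $O(\log\log T)$ regret with no knowledge of the prior, the bias, or the receiver's utility. Taking $d=1$ recovers the theorem of \cite{PZTC} with an absolute leading constant and without the unique-default assumption. Theorem~\ref{thm:lower} shows that $\Omega(d\log\log T)$ regret is unavoidable in general, already on fixed instances.

Theorem~\ref{thm:finite} gives an explicit finite-horizon bound. It has two further terms, and neither can be dropped. The first pays for estimating the prior and is at most $O(\sqrt{nT})$. We prove an $\Omega(\sqrt T)$ lower bound with three states, two actions and known utilities, which rules out a uniform $O(\log T)$ bound for jointly unknown prior and bias. The second term depends on the width of the thinnest action region. Without it, the worst case over the bias is linear in $T$, even in the model of \cite{PZTC}.

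\paragraph{Related work.}
For a Bayesian receiver with known utility and unknown prior, Li and Lin \cite{LL} obtain $O(\log T)$ regret in general and $O(\log\log T)$ with two actions. Their $\Omega(\log T)$ bound uses an action region of width $O(1/T)$, so the hard instances change with the horizon. This is why it does not conflict with our theorem. For two actions and unknown receiver utility, Feng, Tang and Xu \cite{FTX} obtain $O(n2^n\log\log T)$. With both prior and utility unknown, Bacchiocchi et al.\ \cite{BBCMG} obtain $\widetilde O(\sqrt T)$, which is tight in the worst case. Our analysis builds on the contextual pricing algorithm of Liu, Paes Leme and Schneider \cite{LPS}. Appendix~\ref{app:related} says which ideas are borrowed and from where.

\section{Problem Setup}

\paragraph{Primitives.}
The state space $\Omega$ has $n$ elements and the action space $A$ has $m\ge2$. The prior $\mu\in\Delta(\Omega)$ has smallest entry $\mu_{\min}>0$, and the utilities are $u_S,u_R:A\times\Omega\to[0,1]$. Since posteriors depend on the unknown prior, we describe a signal $s$ by its \emph{slice} \cite{BBCMG}: the vector $\pi_s\in[0,1]^\Omega$ of the probabilities of sending $s$ in each state. A signaling scheme is a finite family of slices that sum to $\one$. We write $\lg=\log_2$.

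\paragraph{Biased belief updating.}
A slice $y$ has Bayesian posterior $\nu(\omega)=\mu(\omega)y(\omega)/\langle\mu,y\rangle$. A receiver with bias $\alpha\in(0,1]$ best responds to $\alpha\nu+(1-\alpha)\mu$. Multiplying her payoffs by $\langle\mu,y\rangle$ shows that she maximizes $\langle \Ws_a,y\rangle$ over $a\in A$, where
\begin{equation}\label{eq:W}
\Ws_a(\omega)=\mu(\omega)\Bigl(\alpha\,u_R(a,\omega)+(1-\alpha)\sum_{\omega'}\mu(\omega')u_R(a,\omega')\Bigr)\in[0,1].
\end{equation}
For a matrix $W$ put $h_{ab}(W,y)=\langle W_a-W_b,y\rangle$. An action $a$ is \emph{relevant} if it is the unique best response to some slice. Let $\Arel$ be the set of relevant actions, and define the \emph{margin}
\[
\gamma^\star=\min_{a\in\Arel}\ \max_{y\in\Delta(\Omega)}\ \min_{b\ne a}h_{ab}(\Ws,y)>0 .
\]
We keep the convention of \cite{PZTC} that the receiver always responds with a relevant action; they show that low regret is otherwise impossible. Ties among relevant actions may be broken by any fixed rule.

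The sender knows $\Omega$, $A$, $u_S$, $T$, and an explicit polytope $\cW\subseteq[0,1]^{A\times\Omega}$ of dimension $d\ge1$ that contains $\Ws$. If only $\alpha$ is unknown, \eqref{eq:W} is affine in $\alpha$ and we may take $d=1$. If $\alpha=1$ and only $\mu$ is unknown, we may take $d\le n$. If nothing is known, $\cW$ is the whole cube and $d=nm$.

\paragraph{Timing.}
The protocol is that of \cite{PZTC}. In round $t$ the sender commits to a scheme, observes a fresh state $\omega_t\sim\mu$, and draws a signal. The receiver responds with an action $a_t$, which the sender observes.

\paragraph{Objective and regret.}
For a matrix $W$ and a distribution $p\in\Delta(\Omega)$, let
\begin{gather*}
P(W)=\Bigl\{x=(x_a)_{a\in\Arel}:\ x_a\in\R_+^\Omega,\ \ \sum_ax_a\le\one,\ \ h_{ab}(W,x_a)\ge0\ \ \forall a\in\Arel,\ b\in A\setminus\{a\}\Bigr\},\\
U_p(x)=\sum_{a,\omega}p(\omega)u_S(a,\omega)x_a(\omega).
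\end{gather*}
The benchmark and the regret are
\[
\OPT=\max_{x\in P(\Ws)}U_\mu(x),\qquad \Reg_T=T\cdot\OPT-\E\sum_{t=1}^Tu_S(a_t,\omega_t).
\]
Adding up the slices of any scheme according to their responses gives a point of $P(\Ws)$, so no scheme earns more than $\OPT$. Conversely, $x\in P(\Ws)$ together with the residual slice $\one-\sum_ax_a$ earns at least $U_\mu(x)$ when ties favor the sender. Hence $\OPT$ is the benchmark of \cite{PZTC}. Finally, let $\zeta>0$ be the smallest positive value of $\OPT-U_\mu(v)$ over the vertices $v$ of $P(\Ws)$, with $\zeta=1$ if all vertices are optimal.

\section{Warm-up: What Explicit Instances Rule Out}\label{sec:warm}

Three constructions indicate what form a general guarantee can take. In all of them ties favor the sender. Proofs are in Appendix~\ref{app:warm}.

\paragraph{Confounding of prior and bias.}
A change in the prior can be offset exactly by a change in the bias, leaving every response unchanged. The sender must then learn its own objective from the observed states alone.

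\begin{proposition}\label{prop:sqrt}
There are fixed utilities with $n=3$ and $m=2$, and a family of pairs $(\mu,\alpha)$, with the following properties. Every member has a unique optimal action at the prior, and $\gamma^\star$ and $\mu_{\min}$ are bounded away from zero on the family. For every $T$, every policy has regret $\Omega(\sqrt T)$ on some member.
\end{proposition}

\paragraph{Thin action regions.}
Just above the bias at which an action first becomes available, its region is small and moves with the bias.

\begin{proposition}\label{prop:linear}
There are a known prior and known utilities, with $n=m=3$ and a unique optimal action at the prior, such that $\sup_{\alpha}\Reg_T\ge T/3-1$ for every policy and every $T$.
\end{proposition}

\paragraph{Lower bound.}
A doubly logarithmic bound must therefore contain a term that depends on the instance. The next theorem identifies the smallest possible coefficient of $\log\log T$, up to a constant factor.

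\begin{theorem}[Lower bound]\label{thm:lower}
For every $k\ge1$ there is a family of instances with $n=m=2k$, a known prior and $\alpha=1$, indexed by a cube $\Theta$ whose matrices $\Ws$ form a polytope of dimension $d=k^2$, with the following property. For any policies (one for each horizon), the fraction of $\theta\in\Theta$ on which $\Reg_T\ge\frac{d}{800}\lg\lg T$ tends to $1$ as $T\to\infty$. In particular, $\limsup_T\Reg_T/\lg\lg T\ge d/800$ for almost every fixed $\theta$.
\end{theorem}

In the construction, the sender learns only through costly mistakes, and a mistake at time $t$ conveys $O(\log t)$ bits. Low regret requires $\Omega(d\log t)$ bits by time $t$. This forces $\Omega(d)$ mistakes, on average, each time $t$ is squared.

\section{General Setting: Safe Exploration in the Space of Receivers}\label{sec:general}

We do not try to identify the prior, the bias and the utility separately. Every response imposes linear inequalities on $\Ws$, so the matrices consistent with the history form a polytope $K$. Our algorithm first finds, for each relevant action, a slice that induces it strictly. We call this slice an \emph{anchor}. In each later round the algorithm chooses an optimistic scheme and moves each of its slices toward the corresponding anchor. It moves each slice just far enough that disobedience would eliminate almost all hypotheses at some scale.

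\begin{algorithm}[h]
\caption{Volumetric Safe Exploration (VSE)}\label{alg}
\begin{algorithmic}[1]
\Require Horizon $T\ge4$, integer resolution $N\ge1$, utility $u_S$, polytope $\cW$
\Statex \textbf{Stage 1: Anchoring}
\For{each $y\in G_N=\{y\in\Delta(\Omega):Ny\in\mathbb Z^\Omega\}$}
\State Play the scheme $(y,\one-y)$ until its first signal is realized, and record the response.
\EndFor
\State Let $\widehat A$ be the set of recorded responses and $z_a$ the average of the $y\in G_N$ with response $a$.
\State $\gamma\gets(N+1)^{-n-1}$ and $K\gets\{W\in\cW:h_{ab}(W,z_a)\ge\gamma\ \ \forall a\in\widehat A,\ b\ne a\}$.
\Statex \textbf{Stage 2: Safe exploration} (use $\widehat A$ for $\Arel$; if $K$ is empty, send an uninformative signal)
\For{each remaining round}
\State Let $\muh$ be the empirical distribution of all earlier states.
\State Compute an optimistic plan $(x,\sigma)$. \Comment{Section~\ref{sec:plan}}
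\State For each $a$ with $x_a\neq0$, compute a shift $r_a\in(0,1)$. \Comment{Section~\ref{sec:shift}}
\State $R\gets\sum_ar_a\|x_a\|_1$ and $\widetilde x_a\gets\bigl((1-r_a)x_a+r_a\|x_a\|_1z_a\bigr)/(1+R)$, with $\widetilde x_a=0$ if $x_a=0$.
\State Play the recommendations $(\widetilde x_a)_a$ and the residual slice $\one-\sum_a\widetilde x_a$.
\State If recommendation $a$ gets response $a'$, add to $K$ the constraints $h_{a'b}(W,\widetilde x_a)\ge0$ for all $b\ne a'$.
\EndFor
\end{algorithmic}
\end{algorithm}

The residual slice is nonnegative because $\sum_ax_a\le\one$ and $z_a\le\one$.

\begin{theorem}[Main result]\label{thm:main}
Run VSE with the largest $N\ge1$ such that $(N+1)^{2n+2}\le\sqrt{\lg\lg T}$, and send uninformative signals throughout if there is no such $N$. This policy runs in polynomial time. For every instance there is a constant $C$ such that, for all $T\ge4$,
\[
\Reg_T\le21\,d\lg\lg T+C .
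\]
\end{theorem}

This follows from a finite-horizon bound in which all implied constants are absolute.

\begin{theorem}[Finite-horizon bound]\label{thm:finite}
If $N\ge2n/\gamma^\star$, then VSE satisfies
\[
\Reg_T\le20\,d\lg\lg T+O\Bigl(\min\Bigl\{\sqrt{nT},\frac n\zeta\Bigr\}\Bigr)+O\Bigl(\frac{nm\,(20d)^{d+3}(N+1)^{2n+2}}{\mu_{\min}}\Bigr).
\]
If $\mu$ is known and is used in place of $\muh$, the middle term disappears.
\end{theorem}

Fix $n\ge3$, $m$, and small positive lower bounds on $\gamma^\star$ and $\mu_{\min}$. By Theorem~\ref{thm:finite} and Proposition~\ref{prop:sqrt}, the worst-case regret with unknown prior and bias is then $\Theta(\sqrt T)$. (States may be split into identical copies and dominated actions added to reach the given $n$ and $m$.) The rest of this section states the steps of the analysis. Proofs are in Appendix~\ref{app:general}.

\subsection{Anchoring Stage}

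Call the anchors \emph{valid} if $\widehat A=\Arel$ and $\Ws\in K$ at the end of Stage 1. In that case $\Ws$ stays in $K$ forever.

\begin{lemma}\label{lem:anchor}
Stage 1 lasts at most $(N+1)^n/\mu_{\min}$ rounds in expectation. If $N\ge2n/\gamma^\star$, the anchors are valid.
\end{lemma}

\subsection{Safe Exploration Stage}

Throughout this subsection the anchors are assumed valid.

\subsubsection{Optimistic plans}\label{sec:plan}

Let $d'=\dim K$. We compute $V^0,\dots,V^{d'}\in K$ such that every point of $K$ is an affine combination of them with coefficients in $[-2,2]$. This is a barycentric spanner \cite{AK}. Let $\Wh\in K$ be the average of the $V^j$.

A \emph{plan} is a pair $(x,\sigma)$ with $x\in P(\Wh)$ such that either $\sigma=0$ or, for some \emph{marked pair} $(a,b)$ with $b\neq a$,
\[
h_{ab}(\Wh,x_a)=0\qquad\text{and}\qquad\sigma=\max_jh_{ba}(V^j,x_a).
\]
Thus $\sigma\ge0$ measures the uncertainty in one binding constraint. The algorithm picks a plan that maximizes $U_{\muh}(x)+\kappa\sigma$, where $\kappa=4dm/\gamma$. This takes one linear program for $\sigma=0$ and one for each triple $(a,b,j)$.

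\begin{lemma}[Optimism]\label{lem:opt}
(i) If $h_{ab}(\Wh,y)=0$, then $|h_{ab}(W,y)|\le4d\max_jh_{ba}(V^j,y)$ for all $W\in K$.
(ii) The chosen plan satisfies $\max_{P(\Ws)}U_{\muh}\le U_{\muh}(x)+\kappa\sigma$.
\end{lemma}

\subsubsection{Shifting slices toward the anchors}\label{sec:shift}

For $i\ge0$ define
\[
\epsilon_i=2^{1-2^i},\qquad\delta_i=\frac{\sqrt{\epsilon_i}}{16},\qquad\eta_i=\frac{\gamma\,\delta_i\,\epsilon_{i+1}}{32d}.
\]
The \emph{level} of $r\in(0,1]$ is the index $i$ with $\epsilon_{i+1}<r\le\epsilon_i$. Let $I$ be the level of $1/(2T)$, and put $\tau=\eta_I$. Then $I\le\lg\lg T+1$ and $\tau<1/(2T)$. Let $B$ be the $\ell_\infty$ unit ball of the linear span of $\cW-\cW$. Set $K_i=K+\eta_iB$, and write $\vol$ for $d$-dimensional volume.

Fix $a$ with $x_a\ne0$, and put $y=x_a/\|x_a\|_1$ and $y(r)=(1-r)y+rz_a$. For $r$ of level $i$, the \emph{risk} of the shift $r$ is
\[
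\rho(r)=\frac{\vol\{W\in K_i:\ \min_{b\ne a}h_{ab}(W,y(r))<0\}}{\vol K_i}.
\]
The algorithm estimates it by sampling. Call an estimate \emph{accurate} if its error is at most $\delta_i/2$. The \emph{floor} of $a$ is $\max\{1/T,\ \sigma/(8\|x_a\|_1)\}$ if $a$ is the first entry of the marked pair, and $1/T$ otherwise.

To choose $r_a$, scan $r=1,1-\tau,1-2\tau,\dots$. Stop at the first $r$ that is at most the floor or whose estimated risk is at least $\delta_i$, where $i$ is the level of $r$. The scan is a computation and uses no rounds. Its output is at least half the floor, so only levels $0,\dots,I$ occur.

\begin{lemma}[Progress]\label{lem:progress}
Suppose the estimates are accurate and recommendation $a$ is realized with shift $r=r_a$. Let $K'$ be the updated polytope and $K_i'=K'+\eta_iB$. Then one of the following holds.
\begin{itemize}
\item[(F)] The receiver disobeys, and $\vol K'_i\le2\delta_i\vol K_i$ for the level $i$ of $r+\tau$.
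\item[(S)] She obeys, and $\vol K_i'\le\bigl(1-\min\{\delta_i/4,(20d)^{-d}\}\bigr)\vol K_i$ for the level $i$ of $r$.
\item[(E)] She obeys, and $r\le1/T$.
\end{itemize}
\end{lemma}

Each $K_i$ always contains $\Ws+\eta_iB$, so its volume can shrink only by a bounded factor. Let $r^{(t)}$ be the shift of the recommendation realized in round $t$, with $r^{(t)}=0$ for the residual signal. Put $\Lambda=\lg(1024d/\gamma)$.

\begin{proposition}\label{prop:count}
If all estimates are accurate, then on every sample path Stage 2 has at most $5d(I+1)+4d\Lambda$ disobeyed recommendations, and $\sum_tr^{(t)}=O\bigl((20d)^{d+1}\Lambda\bigr)$.
\end{proposition}

\subsubsection{From plans to payoffs}

A rare signal reveals little, but it also costs little to make safe. The next lemma makes this precise, and needs no lower bound on the probability of a recommendation. It also shows that errors in $\muh$ cost nothing extra once they are below $\zeta/2$.

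\begin{lemma}[One round]\label{lem:round}
Condition on the past and on the scheme played in round $t$ of Stage 2. Let $q$ be the probability of disobedience and $\xi=\|\muh-\mu\|_1$. If $\muh\le2\mu$ coordinatewise, the expected regret of the round is at most
\[
4q+\frac{36\kappa(n+1)}{\mu_{\min}}\,\E[r^{(t)}]+\xi\,\mathbb 1\{\xi>\zeta/2\}.
\]
\end{lemma}

Summing this bound with Proposition~\ref{prop:count} gives Theorem~\ref{thm:finite}.

\section{Extensions and Open Problems}

The upper bounds never use the form of \eqref{eq:W}. They hold for every receiver who maximizes $\langle\Ws_a,y\rangle$ and responds with relevant actions. This includes receivers with an unknown subjective prior, receivers who neglect base rates, and receivers who apply an arbitrary affine distortion to the posterior. Knowledge of $T$ is needed only for computational efficiency: restarting with horizons $T_j=2^{2^{2^j}}$ gives regret $O(d\log\log T)+C'$ at all times.

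Several questions remain. We have not optimized the additive terms. The last term of Theorem~\ref{thm:finite} is exponential in $n$ and $d$. The constant in Theorem~\ref{thm:main} is far larger, because it covers all horizons at which the grid is still too coarse. Next, when nothing is known, our upper and lower bounds on the coefficient of $\log\log T$ are of order $nm$ and $\min\{n,m\}^2$, which agree only when $n$ and $m$ are comparable. Finally, we rely on observed states and noiseless responses.

\begin{thebibliography}{99}
\bibitem{AAT} S.~Amani, M.~Alizadeh, and C.~Thrampoulidis. Linear stochastic bandits under safety constraints. NeurIPS, 2019.
\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.} 74(1), 2008.
\bibitem{BBCMG} F.~Bacchiocchi, M.~Bollini, M.~Castiglioni, A.~Marchesi, and N.~Gatti. Online Bayesian persuasion without a clue. NeurIPS, 2024. arXiv:2411.06141.
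\bibitem{DHK} V.~Dani, T.~Hayes, and S.~Kakade. Stochastic linear optimization under bandit feedback. COLT, 2008.
\bibitem{FTX} Y.~Feng, W.~Tang, and H.~Xu. No-regret Bayesian recommendation to homogeneous users. arXiv:2202.06135.
\bibitem{GGK} S.~Gollapudi, G.~Guruganesh, K.~Kollias, P.~Manurangsi, R.~Paes Leme, and J.~Schneider. Contextual recommendations and low-regret cutting-plane algorithms. NeurIPS, 2021. arXiv:2106.04819.
\bibitem{HLGS} R.~Huang, T.~Lattimore, A.~Gy\"orgy, and C.~Szepesv\'ari. Following the leader and fast rates in linear prediction: curved constraint sets and other regularities. arXiv:1702.03040.
\bibitem{KG} E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{Amer. Econ. Rev.} 101(6), 2011.
\bibitem{KL} R.~Kleinberg and T.~Leighton. The value of knowing a demand curve. FOCS, 2003.
\bibitem{LL} C.~Li and T.~Lin. Information design with unknown prior. ITCS, 2025. arXiv:2410.05533.
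\bibitem{LL2} C.~Li and T.~Lin. Learning to design information. arXiv:2611.05701.
\bibitem{LPS} A.~Liu, R.~Paes Leme, and J.~Schneider. Optimal contextual pricing and extensions. SODA, 2021. arXiv:2003.01703.
\bibitem{LV} L.~Lov\'asz and S.~Vempala. Hit-and-run from a corner. \emph{SIAM J. Comput.} 35(4), 2006.
\bibitem{PZTC} Y.~Pan, S.~Zhao, M.~Tambe, and Y.~Chen. Learning to persuade a biased receiver. arXiv:2605.15331.
\bibitem{ZIX} Y.~Zu, K.~Iyer, and H.~Xu. Learning to persuade on the fly: robustness against ignorance. arXiv:2102.10156.
\end{thebibliography}

\appendix

\section{Related Work (Detailed Discussion)}\label{app:related}

Doubly logarithmic regret from conservative probing goes back to Kleinberg and Leighton \cite{KL}. The earlier persuasion results with this rate \cite{FTX,LL,PZTC} reduce learning to one-dimensional searches. Some earlier guarantees are stronger than ours in other respects: the bound of \cite{FTX} is uniform over instances, and the algorithms of \cite{LL} do not need to observe the state. Zu, Iyer and Xu \cite{ZIX} require recommendations to be persuasive in all rounds and prove an $\Omega(\sqrt T)$ bound under that requirement. Li and Lin \cite{LL2} obtain $O(\log^2T)$ against a forward-looking receiver, a model we do not address.

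The bodies $K+\eta_iB$ at doubly exponential scales, and the idea of cutting them at a lopsided quantile, are due to Liu, Paes Leme and Schneider \cite{LPS}. In their problem the contexts are given and one hyperplane is unknown. Here the sender must choose the slices, make them sum to $\one$, satisfy $m-1$ unknown constraints for each, and learn from one random slice per round. Gollapudi et al.\ \cite{GGK} analyze cuts through a deep point of the knowledge set at a cost of $\exp(O(d\log d))$. The last case in the proof of Lemma~\ref{lem:progress} is an argument of that kind.

Mixing toward a strictly feasible point is standard in robust persuasion \cite{ZIX,LL} and in safe bandits \cite{AAT}. Implementing optimism with a spanner and a few linear programs follows Dani, Hayes and Kakade \cite{DHK}. The vertex argument in Lemma~\ref{lem:round} adapts the fact that following the leader has finite regret on polytopes with stochastic data \cite{HLGS}.

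\section{Missing Details in Section~\ref{sec:warm}}\label{app:warm}

Receiver utilities below are given up to a positive affine rescaling. By the \emph{seed} we mean the policy's internal randomness, the sequence of states, and the uniform variables used to draw the signals.

\subsection{Proof of Proposition~\ref{prop:sqrt}}

Let $\Omega=\{0,1,2\}$ and $A=\{0,1\}$. Put $g=u_R(1,\cdot)-u_R(0,\cdot)=(2,-1,-3)$, $u_S(0,\cdot)=0$ and $u_S(1,\cdot)=(1,\frac12,1)$. For $s$ near $1$ define
\[
\mu_s=\frac1{Z_s}\Bigl(\frac1{2-s},\frac2{1+s},\frac2{3+s}\Bigr),\qquad \bar g_s=\langle\mu_s,g\rangle,\qquad\alpha_s=\frac{-\bar g_s}{s-\bar g_s},
\]
where $Z_s$ normalizes $\mu_s$. At $s=1$ we have $\mu_1=(\frac25,\frac25,\frac15)$, $\bar g_1=-\frac15$ and $\alpha_1=\frac16$. So on a small closed interval around $1$, $\alpha_s\in(0,1)$ and action $0$ is uniquely optimal at the prior. Since $(1-\alpha_s)\bar g_s=-\alpha_ss$, formula \eqref{eq:W} gives
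\[
\Ws_1-\Ws_0=\alpha_s\bigl(\mu_s(\omega)(g(\omega)-s)\bigr)_\omega=\frac{\alpha_s}{Z_s}(1,-2,-2).
\]
For every $s$, therefore, the receiver takes action $1$ exactly when $y(0)\ge2y(1)+2y(2)$. Both $\gamma^\star$ and $\mu_{\min}$ are bounded below on the interval.

Given a scheme, let $x$ be the sum of its slices that induce action $1$. Then $x(0)\le1$ and $x(1)+x(2)\le\frac12$. The payoff is $\mu_s(0)x(0)+c_1x(1)+c_2x(2)$, where $c_1=\mu_s(1)/2$ and $c_2=\mu_s(2)$. Hence $\OPT=\mu_s(0)+\frac12\max\{c_1,c_2\}$, and
\[
c_1-c_2=\frac{1-s}{Z_s(1+s)(3+s)} .
\]
For $s=1-\varepsilon$ the regret of the scheme is at least $(c_1-c_2)(\frac12-x(1))$. For $s=1+\varepsilon$ it is at least $(c_2-c_1)x(1)$. So the event $\{x(1)\le\frac14\}$ costs $\Omega(\varepsilon)$ in the first instance, and its complement costs $\Omega(\varepsilon)$ in the second.

In each round, this event is the same function of the seed in both instances. The two laws of the seed have Kullback--Leibler divergence $O(T\varepsilon^2)$. Take $\varepsilon=c/\sqrt T$ with $c$ small. By Pinsker's inequality the laws are within total variation distance $\frac12$, so the two regrets sum to $\Omega(\varepsilon T)=\Omega(\sqrt T)$. \qed

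\subsection{Proof of Proposition~\ref{prop:linear}}

Take the uniform prior on $\{1,2,3\}$ and actions $g,a_0,a_1$ with
\[
u_R(g,\omega)=0,\qquad u_R(a_0,\omega)=\tfrac23-\mathbb 1\{\omega=1\},\qquad u_R(a_1,\omega)=\tfrac16-\mathbb 1\{\omega=2\}.
\]
The sender earns $1$ from $g$ and $0$ otherwise. Action $a_0$ is uniquely optimal at the prior. For $\alpha>\frac12$ put $r=(2\alpha-1)/(6\alpha)\in(0,\frac16]$. Substituting the distorted belief shows that $g$ is a best response to the Bayesian posterior $\nu$ exactly when
\[
\nu(2)\ge r\qquad\text{and}\qquad\nu(2)+\nu(3)\le2r .
\]
All three actions are relevant. The slice $(1,\frac r{1-r},0)$ induces $g$, so $\OPT\ge\frac13$.

Consider the $3^T$ biases for which $r=3^{-l}$, $2\le l\le3^T+1$. Their regions for $g$ are pairwise disjoint. Fix the seed. The posterior realized in round $t$ is determined by the earlier responses, so it takes at most $3^{t-1}$ values as $l$ varies. Each value induces $g$ for at most one $l$. The total payoff, summed over all $l$, is thus at most $\sum_{t\le T}3^{t-1}\le3^T$. After averaging over the seed, some $l$ has expected total payoff at most $1$. \qed

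\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The instances.}
The states are $p_1,\dots,p_k,q_1,\dots,q_k$, with the uniform prior. The actions are $g_1,\dots,g_k,b_1,\dots,b_k$. For $\theta\in\Theta=[\frac1{4k},\frac1{2k}]^{k\times k}$, the nonzero utilities are
\[
u_R(g_i,p_i)=u_R(b_j,q_j)=1,\qquad u_R(b_j,p_i)=1-\theta_{ij},\qquad u_S(g_i,\cdot)\equiv1,\qquad u_S(b_j,q_j)=\tfrac12 .
\]
All actions are relevant. Put $\beta(q_j)=\frac12$ and $\beta(p_i)=1+\frac12\sum_j\theta_{ij}$. For a slice $y$ with response $a$, define $\ell(y)=\langle\beta-u_S(a,\cdot),y\rangle$. If the response is $b_j$, then
\begin{equation}\label{eq:b}
\ell(y)\ge\tfrac12\bigl(\|y\|_1-y(q_j)\bigr).
\end{equation}
If the response is $g_i$, comparing it with each $b_j$ and expanding $\ell$ gives
\begin{equation}\label{eq:g}
D_j(y):=\theta_{ij}y(p_i)-y(q_j)\ge\tfrac12\sum_{i'\ne i}y(p_{i'})\quad\text{for all }j,\qquad\ell(y)\ge\tfrac12\sum_jD_j(y).
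\end{equation}
So $\ell\ge0$. The slices $e_{p_i}+\sum_j\theta_{ij}e_{q_j}$, completed by multiples of the $e_{q_j}$, form a scheme on which $\ell$ vanishes. Hence $\OPT=\langle\beta,\mu\rangle$, and a scheme $\pi$ has regret
\[
\gap_\theta(\pi)=\frac1{2k}\sum_s\ell(\pi_s).
\]
This is the expectation of $\ell$ at the realized slice, normalized to $\|y\|_1=1$.

\paragraph{Surprises are costly.}
We assign to each normalized slice a \emph{guess} that does not depend on $\theta$. If $y(q_j)>\frac34$ for some $j$, the guess is $b_j$, and it is correct for every $\theta$. Otherwise the guess is $g_i$ for the first $i$ that maximizes $y(p_i)$. A \emph{surprise} is a response that differs from the guess.

By \eqref{eq:g}, a response $g_i$ forces $y(p_i)>y(p_{i'})$ for all $i'\neq i$, so it is never a surprise. Every surprise is thus a response $b_j$ with $y(q_j)\le\frac34$, and \eqref{eq:b} gives $\ell(y)\ge\frac18$. If $F$ is the number of surprises, then $\Reg_T\ge\E[F]/8$.

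\paragraph{A good scheme determines $\theta$.}
Fix $\pi$ and let $E=\sum_s\ell(\pi_s)$. Let $X_i$ be the sum of the slices with guess $g_i$, and $X_i^*$ the sum of those with response $g_i$. We have three estimates:
\begin{itemize}
\item Surprising slices have total mass at most $8E$, so $\|X_i-X_i^*\|_1\le8E$.
\item By \eqref{eq:b} and \eqref{eq:g}, a slice whose response is not $g_i$ has $\ell(y)\ge y(p_i)/4$. So $1-X_i^*(p_i)\le4E$.
\item By \eqref{eq:g}, $0\le\theta_{ij}X_i^*(p_i)-X_i^*(q_j)\le2E$.
\end{itemize}
Together they give $|X_i(q_j)-\theta_{ij}|\le12E=24k\gap_\theta(\pi)$. Since $X_i$ does not depend on $\theta$, for uniform $\theta\in\Theta$ we get
\begin{equation}\label{eq:small}
\Pr_\theta[\gap_\theta(\pi)\le\varepsilon]\le(192k^2\varepsilon)^{d}\qquad\text{for every scheme }\pi .
\end{equation}

\paragraph{Counting histories.}
Fix the seed, which is independent of $\theta$. The scheme $\pi^t$ of round $t$ is determined by the list of the times and responses of earlier surprises. Give this list the weight $J_t=\sum_f\lg(2kf^2)$, where $f$ ranges over its times. The sum of $2^{-\text{weight}}$ over all possible lists is at most $\prod_{f\ge1}(1+\frac1{2f^2})<3$. So at most $3\cdot2^J$ lists have weight at most $J$.

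Let $L=\lfloor\lg\lg T\rfloor$. For each integer $l\in(L/2,L]$, put $M_l=2^{2^l}\le T$ and draw $t_l$ uniformly from $\{1,\dots,M_l\}$. Let $\mathcal E_l$ be the event
\[
\gap_\theta(\pi^{t_l})\le M_l^{-1/2}\qquad\text{and}\qquad J_{t_l}\le d\,2^l/4 .
\]
By \eqref{eq:small} and a union bound over lists,
\[
\Pr[\mathcal E_l]\le3M_l^{d/4}\bigl(192k^2M_l^{-1/2}\bigr)^d=O_k(M_l^{-1/4}).
\]
These probabilities sum to $o(1)$ as $T\to\infty$. By Markov's inequality, all but an $o(1)$ fraction of $\theta$ satisfy $\Pr[\bigcup_l\mathcal E_l\mid\theta]\le\frac14$.

Fix such a $\theta$. We may assume $\Reg_T\le dL$, since otherwise we are done. Markov's inequality gives $\Pr[\gap_\theta(\pi^{t_l})>M_l^{-1/2}]\le dL\,M_l^{-1/2}$, and these bounds sum to at most $\frac14$ for large $T$. So with probability at least $\frac12$ we have $J_{t_l}>d\,2^l/4$ for every $l$, and therefore
\[
\sum_l2^{-l}J_{t_l}\ge dL/8 .
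\]
Consider a surprise at time $f$ that contributes to this sum, and let $l_0$ be the first index in the range with $M_{l_0}>f$. For large $T$ we have $\lg(2kf^2)\le3\cdot2^{l_0}$, so its contribution is at most $3\cdot2^{l_0}\sum_{l\ge l_0}2^{-l}=6$. Hence $F\ge dL/48$ with probability at least $\frac12$. It follows that $\Reg_T\ge dL/768\ge\frac d{800}\lg\lg T$ for large $T$.

Finally, by Fatou's lemma, the set of $\theta$ that violate this bound for all large $T$ has measure zero. \qed

\section{Missing Details in Section~\ref{sec:general}}\label{app:general}

We repeatedly use that $|h_{ab}(W,y)|\le\|y\|_1$ for $W\in\cW$, and $|h_{ab}(V,y)|\le2\|y\|_1$ for $V\in B$. Both hold for all $y\in\R^\Omega$.

\subsection{Proof of Lemma~\ref{lem:anchor}}

There are at most $(N+1)^n$ grid points, and each is realized with probability $\langle\mu,y\rangle\ge\mu_{\min}$ per round. This bounds the duration.

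By the convention on responses, $\widehat A\subseteq\Arel$. Let $a\in\Arel$. Every point of $\Delta(\Omega)$ is within $\ell_1$ distance $n/N$ of $G_N$. So some $y\in G_N$ has $h_{ab}(\Ws,y)\ge\gamma^\star-n/N\ge n/N$ for all $b\ne a$, and its response is $a$. Every other grid point with response $a$ has $h_{ab}(\Ws,\cdot)\ge0$. Averaging gives $h_{ab}(\Ws,z_a)\ge n/(N|G_N|)\ge\gamma$. \qed

\subsection{Proof of Lemma~\ref{lem:opt}}

(i) Let $\sigma'=\max_jh_{ba}(V^j,y)$. The $d'+1$ numbers $h_{ab}(V^j,y)$ sum to zero. At most $d$ of them are negative, and each is at least $-\sigma'$. Their absolute values therefore sum to at most $2d\sigma'$. Every $W\in K$ is a combination of the $V^j$ with coefficients in $[-2,2]$, which proves the claim.

(ii) Let $x^*$ maximize $U_{\muh}$ over $P(\Ws)$, and let $x^0=(z_a/m)_{a\in\Arel}$. For every $W\in K$, the point $x^0$ lies in $P(W)$ and satisfies $h_{ab}(W,x_a^0)\ge\gamma/m$. Let $s\in[0,1]$ be minimal such that $x'=(1-s)x^*+sx^0$ lies in $P(\Wh)$.

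If $s=0$, then $(x^*,0)$ is a plan and we are done. Otherwise $h_{ab}(\Wh,x'_a)=0$ for some pair $(a,b)$. Marking this pair gives a plan $(x',\sigma')$. Applying (i) with $W=\Ws$ yields
\[
s\gamma/m\le h_{ab}(\Ws,x'_a)\le4d\sigma',
\]
that is, $s\le\kappa\sigma'$. Since $0\le U_{\muh}\le1$, we get $U_{\muh}(x')+\kappa\sigma'\ge U_{\muh}(x^*)$. The chosen plan does at least as well. \qed

\subsection{Proof of Lemma~\ref{lem:progress}}

The played slice $\widetilde x_a$ is a positive multiple of $y(r)$, so the new constraints can be written in terms of $y(r)$.

\paragraph{Thin shells have little volume.}
Let $r'\in(0,1]$ have level $i$, let $\lambda$ be the uniform probability measure on $K_i$, and put
\[
Z(u)=\Bigl\{W\in K_i:\ \min_{b\ne a}h_{ab}(W,y(r'))\ge u\Bigr\}.
\]
We claim that
\begin{equation}\label{eq:shell}
\lambda(Z(-8\eta_i))\le1-\rho(r')+\delta_i/4,\qquad\lambda(Z(8\eta_i))\ge1-\rho(r')-\delta_i/4 .
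\end{equation}
Since $x\in P(\Wh)$ and $\Wh\in K$, we have $h_{ab}(\Wh,y(r'))\ge r'\gamma\ge\gamma\epsilon_{i+1}$ for all $b\neq a$. Put $\beta=8\eta_i/(\gamma\epsilon_{i+1})=\delta_i/(4d)$. The map $W\mapsto(1-\beta)W+\beta\Wh$ sends $Z(-8\eta_i)$ into $Z(0)$, and $Z(0)$ into $Z(8\eta_i)$. It multiplies volumes by $(1-\beta)^d\ge1-\delta_i/4$. As $\lambda(Z(0))=1-\rho(r')$, this proves \eqref{eq:shell}.

\paragraph{The receiver disobeys.}
We have $\rho(1)=0$, because $h_{ab}(W,z_a)\ge\gamma-2\eta_0>0$ on $K_0$. Every floor is less than $1$. So the scan does not stop at $1$, and it passed $r'=r+\tau$ without stopping. If $i$ is the level of $r'$, accuracy gives $\rho(r')\le3\delta_i/2$.

Let $b\ne a$ be the response. Then $h_{ab}(\cdot,y(r))\le0$ on $K'$. Since $\|y(r')-y(r)\|_1\le2\tau\le2\eta_i$, it follows that $h_{ab}(\cdot,y(r'))\le4\eta_i$ on $K'_i$. Thus $K_i'$ is disjoint from $Z(8\eta_i)$. By \eqref{eq:shell}, $\lambda(K_i')\le3\delta_i/2+\delta_i/4\le2\delta_i$. This is (F).

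\paragraph{The receiver obeys.}
Let $i$ be the level of $r$. On $K'_i$ we have
\begin{equation}\label{eq:obey}
h_{ab}(\cdot,y(r))\ge-2\eta_i\qquad\text{for all }b\ne a .
\end{equation}
If the scan stopped because of the estimated risk, then $\rho(r)\ge\delta_i/2$. Now \eqref{eq:shell} with $r'=r$ and \eqref{eq:obey} give $\lambda(K_i')\le1-\delta_i/4$, so (S) holds. If the scan stopped at the floor $1/T$, then (E) holds.

In the remaining case, the marked pair is $(a,b)$ for some $b$, and $r\le\bar\sigma/8$, where $\bar\sigma=\sigma/\|x_a\|_1\le1$. Note that $2\eta_i\le r\le\bar\sigma/8$. Write $f=h_{ab}(\cdot,y(r))$, and choose $j$ with $h_{ab}(V^j,y)=-\bar\sigma$. Using Lemma~\ref{lem:opt}(i) for the second estimate,
\[
f(V^j)\le-(1-r)\bar\sigma+r\le-\tfrac34\bar\sigma,\qquad\max_{K_i}f\le4d\bar\sigma+r+2\eta_i\le5d\bar\sigma .
\]
Let $\beta=1/(20d)$. On the set $(1-\beta)V^j+\beta K_i\subseteq K_i$ we have
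\[
f\le-\tfrac{19}{20}\cdot\tfrac34\bar\sigma+\tfrac14\bar\sigma<-2\eta_i .
\]
By \eqref{eq:obey} this set is disjoint from $K_i'$. Its measure is $(20d)^{-d}$, so (S) holds. \qed

\subsection{Proof of Proposition~\ref{prop:count}}

The body $K_i$ only shrinks over time, and always satisfies $\Ws+\eta_iB\subseteq K_i\subseteq\Ws+2B$. So $\lg\vol K_i$ falls by at most $d\Lambda_i$ in total, where
\[
\Lambda_i=\lg(2/\eta_i)\le\Lambda+5\cdot2^{i-1}.
\]
An event (F) at level $i$ lowers $\lg\vol K_i$ by at least $\lg\frac1{2\delta_i}\ge2^{i-1}$. There are thus at most $2^{1-i}d\Lambda_i\le5d+2^{1-i}d\Lambda$ such events. Summing over $0\le i\le I$ proves the first claim.

Similarly, there are at most $d\Lambda_i\max\{4/\delta_i,(20d)^d\}$ events (S) at level $i$. Each event (F) or (S) at level $i$ has shift at most $\epsilon_i$, and the events (E) contribute at most $1$ in total. Hence
\[
\sum_tr^{(t)}\le1+\sum_{i\ge0}\epsilon_i\,d\Lambda_i\Bigl(2+\frac4{\delta_i}+(20d)^d\Bigr)=O\bigl((20d)^{d+1}\Lambda\bigr).
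\]
The last step uses $\epsilon_i/\delta_i=16\sqrt{\epsilon_i}$ and $\sum_i2^i\sqrt{\epsilon_i}<\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

For $v\in P(\Ws)$ write $\gap_p(v)=\max_{P(\Ws)}U_p-U_p(v)$. We first show that
\begin{equation}\label{eq:sharp}
\gap_\mu(v)\le2\gap_{\muh}(v)+\xi\,\mathbb 1\{\xi>\zeta/2\}.
\end{equation}
Both sides are affine in $v$, so we may assume that $v$ is a vertex. In each state, the payoffs of two points of $P(\Ws)$ differ by at most $1$. Comparing $v$ with a maximizer of $U_\mu$ therefore gives $\gap_\mu(v)\le\gap_{\muh}(v)+\xi$. This proves \eqref{eq:sharp} when $\xi>\zeta/2$. If $\xi\le\zeta/2$, then either $\gap_\mu(v)=0$ or $\xi\le\gap_\mu(v)/2$, and \eqref{eq:sharp} holds in both cases.

Next we bound the cost of shifting. Since $U_{\muh}(x)\le1$,
\[
U_{\muh}(\widetilde x)\ge\frac{U_{\muh}(x)-R}{1+R}\ge U_{\muh}(x)-2R .
\]
The shift of the marked action is at least half its floor, so $\sigma\le16R$. Lemma~\ref{lem:opt}(ii) now gives
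\[
\max_{P(\Ws)}U_{\muh}-U_{\muh}(\widetilde x)\le(16\kappa+2)R\le18\kappa R .
\]

Obtain $x^\circ$ from $\widetilde x$ by setting to zero each slice that the receiver would disobey. Then $x^\circ\in P(\Ws)$, and the sender's expected payoff is at least $U_\mu(x^\circ)$. The deleted slices have probability $q$ under $\mu$, and so at most $2q$ under $\muh$. Thus $\gap_{\muh}(x^\circ)\le18\kappa R+2q$. By \eqref{eq:sharp}, the regret of the round is at most $36\kappa R+4q+\xi\,\mathbb 1\{\xi>\zeta/2\}$.

Finally, $R\le\sum_a\|x_a\|_1\le n$. So recommendation $a$ has probability
\[
\langle\mu,\widetilde x_a\rangle\ge\mu_{\min}\|\widetilde x_a\|_1\ge\frac{\mu_{\min}\|x_a\|_1}{n+1}.
\]
Multiplying by $r_a$ and summing over $a$ gives $R\le(n+1)\E[r^{(t)}]/\mu_{\min}$. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:finite}}

\paragraph{Runtime.}
As in \cite{PZTC}, we count arithmetic operations and calls to a solver for linear programs of polynomial dimensions. We use two known algorithms.
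\begin{itemize}
\item Given a linear optimization oracle for a compact set spanning $\R^D$, one can find $D$ of its points such that every point of the set is a linear combination of them with coefficients in $[-2,2]$. This takes $O(D^2\log D)$ oracle calls \cite{AK}. Applying it to $\{(1,W):W\in K\}$ inside its linear span gives the $V^j$.
\item Suppose a convex body has a membership oracle, contains a given ball, and lies in a ball $Q$ times larger. Then one can sample from it, within total variation distance $\varepsilon$ of uniform, in time polynomial in the dimension, $Q$ and $\log(1/\varepsilon)$ \cite{LV}.
\end{itemize}
Membership in $K_i$ is a linear program, and $\Wh+\eta_iB\subseteq K_i\subseteq\Wh+2B$. The quantities $1/\eta_i$, $1/\delta_i$ and $1/\tau$ are polynomial in $T$, $d$ and $1/\gamma$. By Hoeffding's inequality, polynomially many samples make all estimates of the run accurate with probability at least $1-1/T$. The running time is thus polynomial in $n$, $m$, $T$, $1/\gamma$ and the size of the description of $\cW$. In Theorem~\ref{thm:main} we have $1/\gamma\le T$.

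\paragraph{Proof of Theorem~\ref{thm:finite}.}
Replacing each inaccurate estimate by the exact risk alters the run with probability at most $1/T$, and so changes the regret by at most $1$. We may therefore assume that all estimates are accurate. By Lemma~\ref{lem:anchor}, the anchors are valid and Stage 1 costs at most $(N+1)^n/\mu_{\min}$.

Sum Lemma~\ref{lem:round} over Stage 2. The expected sum of the probabilities $q$ is the expected number of disobeyed recommendations. By Proposition~\ref{prop:count}, the first two terms of the lemma contribute at most
\[
20d(I+1)+16d\Lambda+O\Bigl(\frac{\kappa n(20d)^{d+1}\Lambda}{\mu_{\min}}\Bigr)\le20d\lg\lg T+O\Bigl(\frac{nm(20d)^{d+3}}{\gamma^2\mu_{\min}}\Bigr),
\]
where we used $\Lambda=O(d/\gamma)$. Recall that $\gamma^{-2}=(N+1)^{2n+2}$. If $\muh=\mu$, this completes the proof.

Otherwise, let $\muh_k$ be the empirical distribution of the first $k$ states, and put $\xi_k=\|\muh_k-\mu\|_1$. The Chernoff bound gives $\Pr[\muh_k\not\le2\mu]\le ne^{-k\mu_{\min}/3}$. So the rounds to which Lemma~\ref{lem:round} does not apply cost $O(n/\mu_{\min})$ in total.

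Also $\E[\xi_k^2]\le n/k$, so $\sum_{k\le T}\E[\xi_k]\le2\sqrt{nT}$. For $k>16n/\zeta^2$ we have $\E[\xi_k]\le\zeta/4$, and McDiarmid's inequality gives $\Pr[\xi_k>\zeta/2]\le e^{-k\zeta^2/32}$. By Cauchy--Schwarz,
\[
\sum_{k\ge1}\E\bigl[\xi_k\,\mathbb 1\{\xi_k>\zeta/2\}\bigr]\le\sum_{k\le16n/\zeta^2}\sqrt{n/k}+\sum_{k\ge1}\sqrt{n/k}\;e^{-k\zeta^2/64}=O(n/\zeta).
\]
The smaller of these two bounds is the middle term of the theorem. \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
The chosen resolution tends to infinity with $T$. So there is $T_0$, depending on the instance, such that $N\ge2n/\gamma^\star$ for all $T\ge T_0$. For these horizons, Theorem~\ref{thm:finite} gives
\[
\Reg_T\le20d\lg\lg T+C_1+C_2\sqrt{\lg\lg T}\le21d\lg\lg T+C_1+C_2^2,
\]
with $C_1$ and $C_2$ independent of $T$. For $T<T_0$ the regret is less than $T_0$. Take $C=\max\{T_0,\ C_1+C_2^2\}$. \qed

\end{document}
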